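# Clifford classification of stabilizer codes over general phase spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify stabilizer codes on any numbers of oscillators, planar rotors, and qudits up to generalized Clifford equivalence. The stabilizer labels may form any closed isotropic subgroup, so the logical system may be infinite dimensional. A code is determined by one integer and by its *compact core*, which records the logical action of rotor phases and qudit Paulis. Every isomorphism of cores is implemented by a Clifford operator, and one inequality decides which cores occur. This yields exact criteria for intrinsic coupling and identifies the logical gates that lattice symmetries implement. Oscillators and rotors can be coupled intrinsically exactly when the logical group has an element whose order is the square of a prime. A rotor lattice code can have a full logical Clifford group exactly when its logical qudit dimensions are perfect squares. We also couple an oscillator, a rotor, and a qubit intrinsically at the least possible logical dimension, two.

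## I. Introduction & summary

A stabilizer code is specified by a commuting group of displacement operators. Clifford operators permute displacements, and so they sort stabilizer codes into equivalence classes. For qubits, the class depends only on the numbers of physical and logical qubits [1]. For Gottesman–Kitaev–Preskill (GKP) codes [2], it depends only on the normal form of the symplectic Gram matrix [3]. Moreover, every logical Clifford gate of a GKP code has a Gaussian implementation [4].

Less is known for other systems. Homological rotor codes [5], which are of Calderbank–Shor–Steane (CSS) type, fall into Clifford classes distinguished by Smith normal forms [6]. Oscillator–qudit stabilizer states can carry entanglement that no Clifford operator removes [7]. The qubit–rotor Clifford group is described in Ref. [8], and Ref. [9] formulates stabilizer codes over general abelian groups.

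Chakraborty and Albert [10] recently developed a common theory of lattice codes on oscillators, rotors, and qudits. They found codes that couple these systems *intrinsically*, meaning that no Clifford operator turns them into tensor products. Each of their examples is analyzed with its own invariant. Their Theorem 1 shows that a lattice code on one oscillator and one rotor decouples if its logical dimension $K$ is square-free. They also show that lattice symmetries give logical Clifford gates and that some gates can be missing, without determining the group obtained.

We solve the classification problem behind these results for all numbers of systems, and we remove the lattice assumption. Rotor phases and qudit Paulis form a compact subgroup of phase space that every Clifford operator preserves. We show that the logical action of this subgroup, together with one dimension count, is the only obstruction to Clifford equivalence. Table I compares the consequences with Ref. [10].

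| Question | Ref. [10] | This work |
|---|---|---|
| Stabilizer groups | lattices | all closed isotropic subgroups |
| Clifford equivalence | invariants for examples | complete invariant and its range |
| Oscillator–rotor decoupling | one of each, $K$ square-free | any numbers, exact criterion |
| Oscillator–rotor–qubit coupling | $K=4$ | $K=2$, which is optimal |
| Logical gates from symmetries | construction, missing gates in examples | exact group |

*Table I. Comparison with the closest earlier work.*

The proof treats a code as a stabilizer state on the physical system and a reference system. It then uses the gluing argument familiar from bipartite stabilizer entanglement [11] and from discriminant forms of lattices [12]. This reduces the problem to oscillator codes, whose lattice case is known [3, 4].

### A. Summary of results

*Examples.* We give two-rotor codes that are inequivalent but become equivalent once an ancillary rotor is added. We also factor the hybrid Golay code of Ref. [10] and construct new intrinsically coupled codes.

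*Classification.* Two codes are equivalent exactly when they have isomorphic compact cores and equally many nullifiers. Any isomorphism of their cores then extends to the whole phase space (Theorem 1). Theorem 2 determines which cores occur. For lattices, the invariant is a diagram of three finite groups together with a determinant (Corollary 3).

*Intrinsic coupling.* Theorem 4 decides when the oscillators, the rotors, or the qudits split off. Theorem 6 replaces square-free dimension by square-free exponent and proves that this condition is sharp. For example, every oscillator–rotor lattice code that encodes qubits is equivalent to a product of single-system codes.

*Logical gates.* Corollary 7 identifies the logical action of the symmetries of any code. Theorem 8 determines when a rotor lattice code can implement every logical Clifford gate.

*Outline.* Section II defines the invariant and works through the examples. Section III states the classification. Sections IV and V apply it to coupling and to gates. Appendix A contains the longer proofs.

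## II. Examples

### A. Displacement operators and compact cores

*Phase spaces.* Let $\mathbb T=\mathbb R/\mathbb Z$. The phase space of $p$ oscillators, $q$ rotors, and qudits of dimensions $c_j$ is

$$G=V\oplus(\mathbb Z^q\oplus U)\oplus F,\qquad V=\mathbb R^{2p},\quad U=\mathbb T^q,\quad F=\bigoplus_j\mathbb Z_{c_j}^2 .$$

We write labels as $z=(x,\xi\,|\,n,\theta\,|\,a,b)$ and use the alternating form

$$\omega(z,z')=x\cdot\xi'-x'\cdot\xi+n\cdot\theta'-n'\cdot\theta+\sum_j\frac{a_jb_j'-a_j'b_j}{c_j}\in\mathbb T .$$

A *phase space* is any topological group with a form isomorphic to such a pair $(G,\omega)$. We write $G^-$ for $(G,-\omega)$ and $\mathrm{Sp}(G)$ for the group of form-preserving automorphisms. All homomorphisms are continuous. The subgroup of $H$ annihilated by an integer $\nu$ is $H[\nu]$.

As in Ref. [10], the displacement $\mathbf D(z)$ is a product of shifts $\mathbf T$ by $(x,n,a)$ and phases $\mathbf M$ with labels $(\xi,\theta,b)$. Two displacements commute up to the factor $e^{2\pi i\omega(z,z')}$.

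*Codes.* A *code* is a closed subgroup $D\subseteq G$ with $D\subseteq D^\perp$, where $\perp$ refers to $\omega$. Its logical displacements are labeled by $L=D^\perp/D$, which is again a phase space (Lemma 9). A *lattice code* has $D$ discrete and cocompact. In that case $|L|=K^2$, where $K$ is the dimension of the codespace [10].

A stabilizer group is a continuous representation $w\mapsto c(w)\mathbf D(w)$ of $D$. Two choices of the phases $c$ differ by a character of $D$, so they are conjugate under a displacement. Every element of $\mathrm{Sp}(G)$ is implemented by a generalized Clifford operator [13, 10]. Hence two stabilizer groups are Clifford conjugate exactly when $D'=SD$ for some $S\in\mathrm{Sp}(G)$. We then call $D$ and $D'$ *equivalent*.

*The invariant.* The group $C=U\oplus F$ is the largest compact subgroup of $G$, and $U$ is its identity component. Both are therefore preserved by $\mathrm{Sp}(G)$. Let $\pi:C\to F$ be the projection.

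**Definition 1.** The *compact core* of a code $D$ is $(C,\Gamma,\lambda,L)$, where $\Gamma=C\cap D^\perp$ and $\lambda:\Gamma\to L$ is the quotient map. Its *number of nullifiers* is $s(D)=\dim D-\dim(D\cap U)$.

Thus $\Gamma$ lists the rotor phases and qudit Paulis that preserve the code, and $\lambda$ gives their logical action. We also use

$$A=\Gamma\cap U,\qquad B=\ker(\lambda|_A),\qquad I=\lambda(A),\qquad \Pi=\pi(\Gamma).$$

Both $\pi$ and $\lambda$ preserve the forms. Hence $\bar\Gamma=\{(\pi\gamma,\lambda\gamma):\gamma\in\Gamma\}$ is a compact isotropic subgroup of $F^-\oplus L$. We call

$$P=\bar\Gamma^\perp/\bar\Gamma$$

the *residual phase space*. It will turn out to be the system that the oscillators have to store.

### B. Stabilizer codes over a single factor

Fix $d\ge2$ and an integer $\kappa$ coprime to $d$. On two rotors, let $D_\kappa$ be generated by the labels of

$$\mathbf T_d\otimes\mathbf M_{\kappa/d},\qquad \mathbb 1\otimes\mathbf T_d .$$

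The case $\kappa=1$ is the non-CSS family of Ref. [10]. In coordinates $(n_1,n_2;\theta_1,\theta_2)$, the dual is given by $d\theta_1=\kappa n_2/d$ and $d\theta_2=0$. The labels

$$z_1=(1,0;0,0),\qquad z_2=(0,1;\kappa/d^2,0)$$

generate $L\cong\mathbb Z_{d^2}^2$, and $\omega(z_1,z_2)=\kappa/d^2$. Here $\Gamma=U[d]$, and $\lambda$ maps it isomorphically onto $dL$:

$$\lambda(\tfrac1d,0)=\kappa^{-1}d[z_2],\qquad \lambda(0,\tfrac1d)=-\kappa^{-1}d[z_1].$$

*Equivalence after adding an ancilla.* The group $dL$ carries the canonical pairing $(du,dv)\mapsto d\,\omega(u,v)$. On the two displayed elements it equals $\kappa^{-1}/d$. A symplectic map acts on $U$ by $\mathrm{GL}_2(\mathbb Z)$, so it can change this value only by a sign. Reflecting one rotor does change the sign. Hence $D_\kappa$ and $D_{\kappa'}$ are equivalent exactly when $\kappa'\equiv\pm\kappa\pmod d$.

By Corollary 3, all these codes become equivalent after appending a third rotor stabilized by $\mathbf T_1$. For instance, the ancilla enables a Clifford conversion between $D_1$ and $D_2$ at $d=5$, and it is returned unchanged.

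*Logical gates.* Every element of $\mathrm{Sp}(L)=\mathrm{SL}_2(\mathbb Z_{d^2})$ preserves $dL$ and acts on it with determinant one. By Corollary 3, these codes implement every logical Clifford gate. For example,

$$(n_1,n_2;\theta_1,\theta_2)\mapsto\bigl(-n_2,\,n_1;\,-\theta_2+\kappa n_1/d^2,\ \theta_1-\kappa n_2/d^2\bigr)$$

preserves $D_\kappa$ and acts as the Fourier gate $z_1\mapsto z_2\mapsto-z_1$.

### C. Hybrid stabilizer codes over two factor types

*Hybrid Golay code.* This CSS code stores a qubit in twelve oscillators and twelve qubits [10]. Its only nontrivial qubit-supported stabilizer is $Z^{\otimes12}$. It has $\overline X=X^{\otimes12}$, while $\overline Z$ has no qubit-supported representative. Thus $\Gamma$ is generated by $Z^{\otimes12}$ and $X^{\otimes12}$, which a qubit Clifford operator maps to $Z_1$ and $X_2$.

The core is then a direct sum of twelve one-qubit cores. The first has $P=0$, and the other eleven have $P\cong\mathbb Z_2^2$. By Theorems 1 and 2, the code is equivalent to the product of a qubit state, a single-mode GKP state, ten oscillator–qubit Bell states, and one oscillator–qubit code with $K=2$. By Corollary 7, its symmetries induce exactly the two elements of $\mathrm{SL}_2(\mathbb Z_2)$ that fix $\overline X$.

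*A logical rotor.* On one oscillator and one rotor, take the stabilizers $\mathbb 1\otimes\mathbf T_2$ and $\mathbf M_1\otimes\mathbf M_{1/2}$. Their labels do not generate a lattice. The dual is given by $2\theta=0$ and $x+n/2\in\mathbb Z$. Hence $L\cong\mathbb Z\oplus\mathbb T$, generated by $(\tfrac12,0\,|\,1,0)$ and by the labels $(0,\xi\,|\,0,0)$ with $\xi$ read modulo two.

The subgroup $I\cong\mathbb Z_2$ lies in the logical circle, which lies in $I^\perp$. A circle has no retraction onto $\mathbb Z_2$, so the coupling is intrinsic by Theorem 4(b).

### D. Hybrid stabilizer codes over several factor types

*A minimal coupled qubit.* On an oscillator, a rotor, and a qubit, take the stabilizers

$$\mathbf T_1\otimes\mathbb 1\otimes\mathbb 1,\quad \mathbf M_1\otimes\mathbf M_{1/4}\otimes Z,\quad \mathbb 1\otimes\mathbf T_2\otimes X,\quad \mathbb 1\otimes\mathbf M_{1/2}\otimes\mathbb 1 .$$

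The first three define the ququart of Ref. [10, Proposition 6]. The two phase stabilizers restrict the support to even $n$ with $x+n/4+a/2\in\mathbb Z$. The shifts have two orbits on this set, so $K=2$, with codewords

$$|j_L\rangle=\sum_{l,m\in\mathbb Z}|l-j/2\rangle\,|2j+2m\rangle\,|m\bmod2\rangle,\qquad j=0,1 .$$

A label in $C$ commutes with the stabilizers exactly when $a=0$ and $2\theta+b/2=0$. So $\Gamma\cong\mathbb Z_4$ is generated by the label of $\overline Z=\mathbb 1\otimes\mathbf M_{1/4}\otimes Z$.

The subgroup $A=2\Gamma$ is not a direct summand of $\Gamma$, which violates criteria (b) and (c) of Theorem 4. Criterion (a) fails because $|\lambda(\Gamma)^\perp|=2$ while $|P|=16/2^2=4$. The code is therefore intrinsically coupled across all three bipartitions.

*Optimality.* Suppose that $K=1$ and that there is a single qudit, of prime dimension. Then $\Pi$ is isotropic, so either $\Pi=0$ or $\Pi=\Pi^\perp$. In the first case $\Gamma=A$, and criterion (b) splits off the rotors. In the second case $P=0$, and criterion (a) splits off the oscillators. Thus $K=2$ is minimal.

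## III. General structure of stabilizer codes

### A. Classification

An *abstract core* $(C,\Gamma,\lambda,L)$ consists of a group $C=U\oplus F$ with its form, a closed subgroup $\Gamma\subseteq C$, a phase space $L$, and a form-preserving homomorphism $\lambda:\Gamma\to L$. An *isomorphism of cores* is a pair of form-preserving isomorphisms $f:C\to C'$ and $g:L\to L'$ such that

$$f\Gamma=\Gamma',\qquad \lambda'f=g\lambda\quad\text{on }\Gamma .$$

**Theorem 1.** *Two codes $D,D'\subseteq G$ are equivalent if and only if $s(D)=s(D')$ and their compact cores are isomorphic. More precisely, suppose that $s(D)=s(D')$. Then for every isomorphism $(f,g)$ of their cores there is $S\in\mathrm{Sp}(G)$ with*

$$SD=D',\qquad S|_C=f,\qquad [Sz]=g[z]\quad(z\in D^\perp).$$

The proof is in Appendix A.3.

Suppose that a phase space $P$ has $p'$ oscillators and $q'$ rotors, and that its finite part needs $2k'$ generators. Its *mode number* is $m(P)=p'+q'+k'$.

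**Theorem 2.** *Let $p,s\geq0$ be integers. An abstract core with residual phase space $P$ is the core of a code with $p$ oscillators and $s$ nullifiers if and only if*

$$p\ge s+m(P).$$

The proof, in Appendix A.4, constructs the code. In particular, a core can be realized without oscillators exactly when $P=0$.

Theorem 1 also shows that appending the same oscillator stabilizer state to two inequivalent codes never makes them equivalent. Such a state has a trivial core and changes both values of $s$ equally.

### B. Lattice codes

A code is a lattice exactly when $D$ and $D^\perp$ are discrete. Equivalently, $s=0$ and both $\Gamma$ and $L$ are finite. In that case $\Gamma$ is the torsion subgroup of $D^\perp$, and we call the diagram

$$F\xleftarrow{\ \pi\ }\Gamma\xrightarrow{\ \lambda\ }L$$

the *finite core*. An isomorphism of finite cores is a triple $(\bar f,\alpha,g)$ of form-preserving isomorphisms of the three groups that commutes with both arrows.

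For a finite subgroup $A\subseteq U$, let $\nu$ be the largest integer with $U[\nu]\subseteq A$. We put $\nu=1$ if $q=0$. An isomorphism $\alpha:A\to A'\subseteq U$ restricts to an automorphism of $U[\nu]\cong\mathbb Z_\nu^q$. We use the following known fact:

$$\alpha\text{ extends to }\mathrm{Aut}(U)=\mathrm{GL}_q(\mathbb Z)\iff\det\bigl(\alpha|_{U[\nu]}\bigr)\equiv\pm1\pmod\nu. \tag{1}$$

It is the Pontryagin dual of the classification of generating $q$-tuples of a finite abelian group up to Nielsen equivalence [14, 15]. The same determinant distinguishes minimal presentations that agree after stabilization [14].

**Corollary 3.** *Let $D,D'\subseteq G$ be lattice codes. An isomorphism $(\bar f,\alpha,g)$ of their finite cores is induced by some $S\in\mathrm{Sp}(G)$ with $SD=D'$ if and only if $\det(\alpha|_{U[\nu]})\equiv\pm1\pmod\nu$. After one rotor stabilized by $\mathbf T_1$ is appended to each code, every isomorphism of finite cores is induced.*

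*Proof.* Since $A=\ker(\pi|_\Gamma)$, we have $\alpha A=A'$. Necessity follows from Eq. (1).

Conversely, let $M\in\mathrm{GL}_q(\mathbb Z)$ extend $\alpha|_A$. The map $\alpha-(M\oplus\bar f)$ on $\Gamma$ takes values in $U$ and vanishes on $A$. It therefore equals $\varphi\pi$ for a homomorphism $\varphi:\Pi\to U$, which extends to $F$. Then $f(\theta,w)=(M\theta+\varphi(w),\bar fw)$ is a form-preserving automorphism of $C$ extending $\alpha$, and Theorem 1 applies.

Appending the rotor leaves the finite core unchanged and makes $\nu=1$. ∎

*Remark.* One cannot expect a list of normal forms in general. Let $B\subseteq A\subseteq U$ be finite, and let $\mathrm{Ann}(A)\subseteq\mathbb Z^q$ be the annihilator of $A$. The CSS rotor code $\mathrm{Ann}(A)\times B$ has the pair $(A,B)$ as an invariant. The classification therefore contains Birkhoff's problem of classifying subgroup embeddings, which is wild [16]. For qudits alone, the core is just the code itself.

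## IV. Intrinsic coupling

A code is *decomposable* along $G=G_1\oplus G_2$ if it is equivalent to some $D_1\oplus D_2$ with $D_i\subseteq G_i$. Cores, residual phase spaces, and numbers of nullifiers add under direct sums. Let $G_i$ have $p_i$ oscillators and largest compact subgroup $C_i$. By Theorems 1 and 2, a code is decomposable exactly when its core is isomorphic to a direct sum of cores on $C_1$ and $C_2$ with

$$m(P_i)\le p_i,\qquad s+m(P_1)+m(P_2)\le p_1+p_2 .$$

When the bipartition separates system types, this condition becomes linear. Sections and retractions below are homomorphisms.

**Theorem 4.** *Let $D\subseteq G$ be a code.*

*(a) The oscillators split off if and only if the map $j:\lambda(\Gamma)^\perp\to P$, $l\mapsto[(0,l)]$, has a section.*

*(b) The rotors split off if and only if there are retractions $r:\Gamma\to A$ and $r':I^\perp\to I$ with $\lambda r=r'\lambda$.*

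*(c) The qudits split off if and only if $\Pi^\perp\subseteq\Pi$ in $F$ and $\pi:\Gamma\to\Pi$ has a section $\sigma$ with $\lambda\sigma(\Pi^\perp)=0$.*

In (b), note that $\lambda(\Gamma)\subseteq I^\perp$, because $U$ commutes with all of $C$. The proof is in Appendix A.5. For lattice codes, each search for a section or retraction is a system of linear congruences.

Without qudits we have $\Gamma=A$. An oscillator–rotor code therefore decouples exactly when $I$ is a direct summand of $I^\perp$. A similar condition characterizes CSS rotor codes.

**Corollary 5.** *A lattice code on rotors is equivalent to a CSS code if and only if $I$ is a direct summand of $L$. It is then equivalent to $\mathrm{Ann}(A)\times B$.*

*Proof.* Every CSS rotor lattice has the form $\mathrm{Ann}(A)\times B$, with dual $\mathrm{Ann}(B)\times A$. Its logical group is $\widehat{A/B}\oplus A/B$, and $I$ is the second summand.

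Conversely, let $L=I\oplus J$. Theorem 2 gives $P=0$, so $I=I^\perp$ and $\omega$ identifies $I$ with $\widehat J$. Take generators $y_i$ of a cyclic decomposition of $J$. Define a bilinear form by $\beta(y_i,y_k)=\omega(y_i,y_k)$ for $i<k$, and by zero otherwise. Define $\varphi:J\to I$ by $\omega(\varphi y,y')=-\beta(y,y')$.

Then $\{y+\varphi y:y\in J\}$ is an isotropic complement of $I$. The core is thus isomorphic to that of $\mathrm{Ann}(A)\times B$, and Theorem 1 applies. ∎

**Theorem 6.** *For a phase space $L$, the following are equivalent.*

*(i) For no prime $\ell$ does $L$ have an element of order $\ell^2$.*

*(ii) Every code on oscillators and rotors with logical phase space $L$ decomposes into an oscillator code and a rotor code.*

*If (i) holds, every such lattice code is equivalent to a direct sum of single-oscillator GKP codes and single-rotor CSS codes. If (i) fails, there is an indecomposable code with one rotor. One oscillator suffices for it when $L=\mathbb Z_K^2$.*

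The proof is in Appendix A.6. For finite $L$, condition (i) says that $L$ has square-free exponent. This includes square-free $K$, but it also includes any number of logical qubits. The last sentence gives the converse of Ref. [10, Theorem 1]: intrinsic coupling of one oscillator and one rotor occurs for every $K$ that is not square-free.

## V. Logical Clifford gates

Call $g\in\mathrm{Sp}(L)$ *implementable* if it is induced by some $S\in\mathrm{Sp}(G)$ with $SD=D$. For lattice codes, these maps form the image of the homomorphism $\Phi_D$ of Ref. [10]. Setting $D'=D$ in Theorem 1 determines this image.

**Corollary 7.** *A map $g\in\mathrm{Sp}(L)$ is implementable if and only if some form-preserving automorphism $f$ of $C$ satisfies $f\Gamma=\Gamma$ and $\lambda f=g\lambda$. In particular, every implementable map preserves $I$ and $\lambda(\Gamma)$, and every map that fixes $\lambda(\Gamma)$ pointwise is implementable.*

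For example, suppose that the qudit parts of the stabilizers of an oscillator–qudit code generate $F$. Then $\Gamma=0$, and we may take $f=\mathrm{id}$. Every $g$ is thus implemented by a Gaussian unitary on the oscillators, followed by a displacement.

On rotors alone, implementable maps must preserve the subgroup $I=I^\perp$. This rules out a full set of gates for logical qubits, but not for all logical qudits.

**Theorem 8.** *Let $L=\bigoplus_{i=1}^k\mathbb Z_{h_i}^2$ with $k\ge1$ and $1<h_1\mid\cdots\mid h_k$. There is a lattice code on $q$ rotors with logical phase space $L$ for which all of $\mathrm{Sp}(L)$ is implementable if and only if every $h_i$ is a perfect square and $q\ge2k$. No such code is equivalent to a CSS code.*

The proof is in Appendix A.7. The codes of Sec. II B attain the bound for $k=1$.

## VI. Conclusion & Future work

The compact core and the number of nullifiers classify stabilizer codes on oscillators, rotors, and qudits. They decide intrinsic coupling and determine which logical Clifford gates come from physical ones.

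Clifford equivalence does not preserve displacement costs, so our results do not compare distances or finite-energy performance. Optimizing the distance within one class is a natural next problem. We also leave open the complexity of deciding whether two finite cores are isomorphic.

## Appendix A: Proofs and technical details

### 1. Phase spaces, shears, and graphs

All groups below are *elementary*, that is, finite products of copies of $\mathbb R$, $\mathbb T$, $\mathbb Z$, and finite cyclic groups. We use these standard facts [17]:

- Closed subgroups of elementary groups, and quotients by them, are elementary.
- Surjective homomorphisms between elementary groups are open.
- A homomorphism from a closed subgroup to a torus extends to the whole group.
- Every closed subgroup $H$ of a phase space satisfies $H^{\perp\perp}=H$.

A subgroup is *Lagrangian* if $H=H^\perp$. Versions of the next three lemmas are known; see Ref. [18], Refs. [6, 8, 10], and Refs. [11, 12], respectively. We prove the forms that we need.

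**Lemma 9.** *If $D$ is a code, then $D^\perp/D$ is a phase space. If $\sigma:H\to G$ is a form-preserving homomorphism of phase spaces, then $G=\sigma H\oplus(\sigma H)^\perp$, where $\sigma H\cong H$ and $(\sigma H)^\perp$ is a phase space.*

*Proof.* Call an elementary group with an alternating form *perfect* if the form identifies it with its dual. Pontryagin duality shows that $D^\perp/D$ is perfect. If $\sigma$ is a form-preserving map of perfect groups, then its adjoint satisfies $\sigma^*\sigma=\mathrm{id}$. This gives the splitting, with perfect complement $\ker\sigma^*=(\sigma H)^\perp$.

It remains to show that a perfect group is a phase space. Its maximal torus $U$ is isotropic, since $U$ is connected and $\widehat U$ is discrete. Choose elements $z_i$ whose pairings with $U$ form a basis of $\widehat U$. Adding elements of $U$ to the $z_i$ one at a time makes them commute. Together with $U$, they then span a rotor phase space, which splits off.

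The complement has no torus and, being self-dual, no factor $\mathbb Z$. It is the orthogonal sum of a real symplectic space and a finite symplectic group. Both have the standard form. ∎

**Lemma 10.** *Write $G=\mathbb Z^q\oplus U\oplus W$ with $W=V\oplus F$, so that $U^\perp=U\oplus W$.*

*(a) For each homomorphism $\varphi:W\to U$, some $S_\varphi\in\mathrm{Sp}(G)$ acts on $U^\perp$ by $(\theta,w)\mapsto(\theta+\varphi(w),w)$.*

*(b) The elements of $\mathrm{Sp}(G)$ that fix $U^\perp$ pointwise are the maps $(n,\theta,w)\mapsto(n,\theta+\Sigma n,w)$, where $\Sigma$ is a symmetric matrix over $\mathbb T$.*

*(c) These shears, together with $\mathrm{GL}_q(\mathbb Z)$, $\mathrm{Sp}(V)$, and $\mathrm{Sp}(F)$, generate $\mathrm{Sp}(G)$. Every form-preserving automorphism of $C$ extends to an element of $\mathrm{Sp}(G)$.*

*Proof.* (a) Define $u:\mathbb Z^q\to W$ by $\omega(un,w)=-n\cdot\varphi(w)$. Define $\tau:\mathbb Z^q\to U$ by $e_i\cdot\tau e_j=-\omega(ue_i,ue_j)$ for $i<j$, and by zero otherwise. Put

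$$S_\varphi(n,\theta,w)=\bigl(n,\ \theta+\varphi(w)+\tau n,\ w+un\bigr). \tag{2}$$

This automorphism changes $\omega(z,z')$ by $n\cdot\tau n'-n'\cdot\tau n+\omega(un,un')$, which vanishes.

(b) If $S$ fixes $U^\perp$ pointwise, then $Sz-z\in U^{\perp\perp}=U$, and this difference depends only on $n$. Preservation of $\omega$ is then equivalent to symmetry of $\Sigma$.

(c) An element of $\mathrm{Sp}(G)$ acts on $U$ by $\mathrm{GL}_q(\mathbb Z)$. It acts on $U^\perp/U=W$ by $\mathrm{Sp}(V)\times\mathrm{Sp}(F)$, since $V$ is the identity component of $W$ and $F$ is its torsion. After these actions are undone, its restriction to $U^\perp$ has the form in (a). Removing $S_\varphi$ leaves a map of type (b). The same reduction, applied to $C$ in place of $U^\perp$, proves the last claim. ∎

**Lemma 11.** *Let $D_i\subseteq G_i$ be codes, and let $g:D_1^\perp/D_1\to D_2^\perp/D_2$ be a symplectic isomorphism. Then the graph*

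$$\{(z_1,z_2)\in D_1^\perp\oplus D_2^\perp:g[z_1]=[z_2]\}$$

*is Lagrangian in $G_1\oplus G_2^-$. Conversely, every Lagrangian $\Delta$ whose projection to $G_1$ is closed is such a graph, with $D_i=\Delta\cap G_i$.*

*Proof.* The graph contains $D_1\oplus D_2$, so its dual lies in $D_1^\perp\oplus D_2^\perp$. Nondegeneracy on the quotients then shows that it equals its dual.

Conversely, $\Delta=\Delta^\perp$ gives $(\mathrm{pr}_i\Delta)^\perp=D_i$. Closedness gives $\mathrm{pr}_1\Delta=D_1^\perp$, so $\Delta/D_2\cong D_1^\perp$.

Let $y\in D_2^\perp$. The character $(z_1,z_2)\mapsto\omega(y,z_2)$ of $\Delta$ descends to $D_1^\perp$ and extends to $G_1$. It thus equals $\omega(x,z_1)$ for some $x\in G_1$, and $(x,y)\in\Delta^\perp=\Delta$. Hence $\mathrm{pr}_2\Delta=D_2^\perp$.

Both quotients $D_i^\perp/D_i$ are now isomorphic to $\Delta/(D_1\oplus D_2)$. Isotropy of $\Delta$ makes the resulting isomorphism symplectic. ∎

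### 2. Oscillator codes

For lattices, the normal form below appears in Ref. [3] and the lifting of logical gates in Ref. [4].

**Proposition 12.** *A code of dimension $s$ with logical phase space $P$ exists in $V=\mathbb R^{2p}$ if and only if $p\ge s+m(P)$. If two codes $D,D'\subseteq V$ have the same dimension, then every symplectic isomorphism $L\to L'$ is induced by some $S\in\mathrm{Sp}(V)$ with $SD=D'$.*

*Proof.* Let $\Omega$ be the real symplectic form that lifts $\omega$.

*Step 1: normal form.* The identity component $D^\circ$ is a linear subspace. Since $\Omega(D^\circ,D)\subseteq\mathbb Z$, this pairing vanishes. Choose an orthogonal decomposition $V=V_0\oplus V_1$ with $D^\circ$ Lagrangian in $V_0$. Then $D=D^\circ\oplus D_1$, where $D_1=D\cap V_1$ is discrete.

Put the integral alternating form on $D_1$ in Frobenius normal form. The resulting basis consists of pairs with pairings $h_1\mid h_2\mid\cdots$ and of radical vectors. It is linearly independent over $\mathbb R$, so after rescaling it extends to a symplectic basis of $V_1$.

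Thus $D$ is equivalent to a direct sum of the single-mode codes

$$\{0\}\times\mathbb R,\qquad \{0\},\qquad\{0\}\times\mathbb Z,\qquad h\mathbb Z\times\mathbb Z\quad(h\ge1).$$

Their logical phase spaces are $0$, $\mathbb R^2$, $\mathbb Z\oplus\mathbb T$, and $\mathbb Z_h^2$. This proves the existence claim. It also shows that $p$, $s$, and $L$ determine the normal form. We may therefore assume $D=D'$, and it suffices to lift the generators of $\mathrm{Sp}(L)$ listed in Lemma 10(c).

*Step 2: oscillator and rotor generators.* Symplectic maps of the logical oscillators and integer changes of basis of the logical rotors lift directly. A symmetric matrix over $\mathbb T$ lifts to a real symmetric matrix.

For the shear (2), lift each $ue_i$ to a label in $D^\perp$ supported on the modes that do not encode rotors. Extend $u$ linearly, and define real versions of $\varphi$ and $\tau$ by the same equations with $\Omega$ in place of $\omega$. Equation (2) then gives an element of $\mathrm{Sp}(V)$. It maps $D^\perp$ onto itself, hence preserves $D$, and it induces the given shear.

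*Step 3: the finite part.* We may now assume that $D$ is a lattice. Let $x_i,y_i$ for $1\le i\le k$ be the standard basis of $D^\perp$, with $\Omega(x_i,y_i)=1/h_i$. Put $h=h_k$. The form $\beta=h\Omega$ is integral on $D^\perp$ and descends to a $\mathbb Z_h$-valued form on $L$.

For $v\in D^\perp$ and $t\in\mathbb Z$, the transvection $z\mapsto z+t\beta(z,v)v$ is symplectic and preserves $D^\perp$. If $\beta(v,v')$ is a unit modulo $h$, then a transvection along $v'-v$ maps $[v]$ to $[v']$.

Let $v,v'\in L$ have order $h$. Both $\beta(v,\cdot)$ and $\beta(v',\cdot)$ map $L$ onto $\mathbb Z_h$. A group is never the union of two proper subgroups. So for each prime $\ell\mid h$, some element pairs nontrivially modulo $\ell$ with both $v$ and $v'$. By the Chinese remainder theorem, one element pairs to a unit with both. Two transvections therefore map $v$ to $v'$.

Given $g\in\mathrm{Sp}(L)$, we may thus assume that $g$ fixes $[x_k]$. Then $g[y_k]=[y_k+tx_k+w]$, where $t\in\mathbb Z$ and $w$ is an integer combination of the other basis vectors. Consider the map

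$$x_k\mapsto x_k,\qquad y_k\mapsto y_k+tx_k+w,\qquad z\mapsto z+\beta(w,z)x_k,$$

where $z$ runs over the other basis vectors. It is symplectic and preserves $D^\perp$. After removing it, $g$ fixes the last pair and preserves its orthogonal complement. Induction on $k$ finishes the proof. ∎

### 3. Proof of Theorem 1

Necessity holds because $C$ and $U$ are invariant under $\mathrm{Sp}(G)$. For the converse, extend $f$ to $\mathrm{Sp}(G)$ by Lemma 10(c) and apply the extension to $D$. We may then assume $f=\mathrm{id}$. Identify $L'$ with $L$ through $g$.

In $E=G\oplus L^-$, consider the Lagrangians

$$\Delta=\{(z,[z]):z\in D^\perp\},\qquad \Delta'=\{(z,[z]):z\in D'^\perp\}.$$

The hypothesis says that both meet $C\oplus L$ in the graph $\widetilde\Gamma$ of $\lambda$. In particular, both meet $U$ in $B$.

It suffices to map $\Delta$ onto $\Delta'$ by $S\oplus\mathrm{id}$, where $S\in\mathrm{Sp}(G)$ fixes $C$ pointwise. We do this in three steps, replacing $\Delta$ by its image after each one. Every step fixes $\widetilde\Gamma$.

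Inside $E$ we have $U^\perp=U\oplus\bar E$, where $\bar E=V\oplus F\oplus L^-$. Put $\Delta_1=\Delta\cap U^\perp$, and let $\bar\Delta$ be its projection to $\bar E$. Use the same notation for $\Delta'$. Since $U$ is compact, $\Delta+U$ is closed, and so

$$\Delta_1^\perp=\Delta+U. \tag{3}$$

Consequently, $(\Delta_1+U)^\perp=(\Delta+U)\cap U^\perp=\Delta_1+U$. This means that $\bar\Delta$ is Lagrangian in $\bar E$.

*Step 1: matching $\bar\Delta$.* The projection of $\bar\Delta$ to $V$ is that of $D^\perp\cap(V\oplus C)$. It is closed because $C$ is compact. Moreover,

$$\bar\Delta\cap(F\oplus L)=\bar\Gamma,\qquad D_V:=\bar\Delta\cap V=\mathrm{pr}_V\bigl(D\cap(V\oplus U)\bigr).$$

Thus $\dim D_V=s(D)$. By Lemma 11, $\bar\Delta$ is the graph of a symplectic isomorphism

$$D_V^\perp/D_V\longrightarrow P. \tag{4}$$

The same holds for $\bar\Delta'$, with the same $P$ and the same dimension. Proposition 12 gives an element of $\mathrm{Sp}(V)$ that intertwines the two isomorphisms. After applying it, $\bar\Delta=\bar\Delta'$.

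*Step 2: matching $\Delta_1$.* The projection $\Delta_1/B\to\bar\Delta$ is an isomorphism. Hence there is a homomorphism $\chi:\bar\Delta\to U/B$ with

$$\Delta_1=\{(\theta,y)\in U\oplus\bar\Delta:\theta+B=\chi(y)\}. \tag{5}$$

Likewise, $\Delta_1'$ defines $\chi'$. The parts of $\Delta_1$ and $\Delta_1'$ over $\bar\Gamma$ both equal $\widetilde\Gamma$, so $\chi'-\chi$ vanishes on $\bar\Gamma$. It therefore descends to $\bar\Delta/\bar\Gamma\cong D_V^\perp$.

Since $U/B$ is a torus, this homomorphism extends from $D_V^\perp$ to $V$. The extension is the exponential of a linear map, so it lifts to $\varphi:V\to U$. Set $\varphi=0$ on $F$. The shear $S_\varphi$ fixes $C$ pointwise and maps $\Delta_1$ onto $\Delta_1'$.

*Step 3: matching $\Delta$.* Now $\Delta+U=\Delta'+U$ by Eq. (3). The subgroup $\Delta+U^\perp$ is open, hence closed, and its dual is $\Delta\cap U=B$. The rotor shifts of $\Delta$ therefore form $N=\mathrm{Ann}(B)\subseteq\mathbb Z^q$.

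Choose a basis $e_1,\dots,e_q$ of $\mathbb Z^q$ such that $d_1e_1,\dots,d_re_r$ is a basis of $N$, with integers $d_i\geq1$. Choose $z_i\in\Delta$ with rotor shift $d_ie_i$, and choose $t_i\in U$ with $z_i+t_i\in\Delta'$. Isotropy of both Lagrangians gives

$$d_ie_i\cdot t_j=d_je_j\cdot t_i .$$

Since $\mathbb T$ is divisible, there are $\sigma_{ij}=\sigma_{ji}\in\mathbb T$ with $d_id_j\sigma_{ij}=d_ie_i\cdot t_j$ for $i,j\le r$. Set the remaining entries to zero, and define $\Sigma$ by $e_i\cdot\Sigma e_j=\sigma_{ij}$. Then $\Sigma(d_je_j)-t_j$ is annihilated by $N$, so it lies in $B$.

The shear of Lemma 10(b) therefore maps each $z_j$ into $\Delta'$. It fixes $C$ and $\Delta_1$ pointwise. Since $\Delta_1$ and the $z_j$ generate $\Delta$, it maps $\Delta$ into $\Delta'$. Both groups are Lagrangian, so the image equals $\Delta'$. ∎

### 4. Proof of Theorem 2

Necessity follows from Eq. (4) and Proposition 12. For sufficiency, we build the objects of the preceding proof from the core.

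*Step 1: the part without rotor shifts.* By Proposition 12, choose a code $D_V\subseteq V$ of dimension $s$ together with an isomorphism (4). Its graph is a Lagrangian $\bar\Delta\subseteq\bar E$ that meets $F\oplus L$ in $\bar\Gamma$.

For $\gamma=(\theta,w)\in\Gamma$, put $\chi(w,\lambda\gamma)=\theta+B$. This is a well-defined homomorphism $\bar\Gamma\to U/B$. Extend it to $\bar\Delta$, and define $\Delta_1$ by Eq. (5). This group is closed and isotropic, and it satisfies

$$\Delta_1\cap(C\oplus L)=\widetilde\Gamma,\qquad \Delta_1\cap U=B,\qquad \Delta_1^\perp\cap U^\perp=U\oplus\bar\Delta=\Delta_1+U .$$

*Step 2: completion to a Lagrangian.* The open subgroup $\Delta_1^\perp+U^\perp$ has dual $B$. So the rotor shifts of $\Delta_1^\perp$ form $N=\mathrm{Ann}(B)$. Choose $z_1,\dots,z_r\in\Delta_1^\perp$ whose shifts are a basis of $N$.

The map $U\to\mathbb T^r$, $t\mapsto(\omega(z_i,t))_i$, is onto because these shifts are linearly independent. We can therefore make the $z_i$ commute by adding elements of $U$ to them one at a time. Let $\Delta$ be generated by $\Delta_1$ and the $z_i$. It is isotropic, with $\Delta\cap U^\perp=\Delta_1$ and $\Delta+U=\Delta_1^\perp$.

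An element of $\Delta^\perp$ thus has the form $z+t$ with $z\in\Delta$ and $t\in U$. Here $t$ is annihilated by $N$, so $t\in B\subseteq\Delta$. Hence $\Delta$ is Lagrangian.

*Step 3: the code.* The projection $\Delta_1\to V$ has compact kernel $\widetilde\Gamma$ and closed image $D_V^\perp$, so it is proper. The projection $\Delta_1\to V\oplus C$ is then proper too, and its image is closed. That image is the intersection of $\mathrm{pr}_G\Delta$ with the open subgroup $V\oplus C$. Hence $\mathrm{pr}_G\Delta$ is closed.

We also have $\Delta\cap L=\widetilde\Gamma\cap L=0$. By Lemma 11, $\Delta$ is the graph of an isomorphism $D^\perp/D\to L$, where $D=\Delta\cap G$. This code has the prescribed core because $\Delta\cap(C\oplus L)=\widetilde\Gamma$. Finally, $s(D)=\dim D_V=s$. ∎

### 5. Proof of Theorem 4

*Necessity.* Each criterion is invariant under isomorphisms of cores, so it suffices to check it on direct sums. A summand without oscillators has residual phase space zero.

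In (a), $P$ is then the logical space of the oscillator summand, and its inclusion in $L$ is a section. In (b), $I$ is Lagrangian in the logical space of the rotor summand, and the projections onto that summand give $r$ and $r'$. In (c), let $D_F$ be the qudit summand. Then $\Pi=D_F^\perp$, and $\sigma$ is the inclusion.

*Sufficiency.* We write the core as a sum of two cores, one of which has residual phase space zero. Theorem 2 realizes that core without oscillators. It realizes the other with $p$ oscillators and $s$ nullifiers. By Theorem 1, the sum of the two resulting codes is equivalent to $D$.

We also use one observation. A subgroup of $C$ that meets $U$ trivially is the graph of a homomorphism from a subgroup of $F$ to $U$. Extending this homomorphism shows that the subgroup lies in a complement $F'\cong F$ of $U$.

(a) A section $\sigma$ of $j$ preserves forms because $j$ does. By Lemma 9, $L=L_1\oplus L_2$ with $L_1=\sigma P$ and $\lambda(\Gamma)\subseteq L_2$. The core is

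$$(0,0,0,L_1)\oplus(C,\Gamma,\lambda,L_2).$$

Thus $P=L_1\oplus P_2$, and $j|_{L_1}$ is the inclusion of the first summand. This map is onto, so $P_2=0$.

(b) The group $L_1=\ker r'$ is isomorphic to the phase space $I^\perp/I$. By Lemma 9, $L=L_1\oplus L_2$ with $I\subseteq L_2$. Since $I^\perp=L_1\oplus I$, the subgroup $I$ is Lagrangian in $L_2$.

The group $\Gamma_1=\ker r$ meets $U$ trivially, and $\lambda(\Gamma_1)\subseteq L_1$. Choose $F'\supseteq\Gamma_1$. The core is

$$(U,A,\lambda,L_2)\oplus(F',\Gamma_1,\lambda,L_1),$$

and the first summand has residual phase space zero.

(c) The map $\lambda\sigma$ induces a form-preserving map from the phase space $\Pi/\Pi^\perp$ to $L$. Let $L_1$ be its image, so that $L=L_1\oplus L_2$. We have $I\subseteq L_2$ because $A$ commutes with $\Gamma$. Choose $F'\supseteq\sigma\Pi$. The core is

$$(F',\sigma\Pi,\lambda,L_1)\oplus(U,A,\lambda,L_2).$$

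For the first summand, $\bar\Gamma$ is the graph of an isomorphism $\Pi/\Pi^\perp\to L_1$. It is Lagrangian by Lemma 11, so that summand has residual phase space zero. ∎

### 6. Proof of Theorem 6

*Step 1: decoupling.* Under (i), $L$ contains no circle. It is therefore the sum of a real vector space and a finite group of square-free exponent. Every subgroup of such a finite group is a direct summand. The compact group $I$ lies in the finite part, so $L$, and hence $I^\perp$, retracts onto $I$. Theorem 4(b) gives (ii).

*Step 2: sharpness.* Let $v\in L$ have order $\ell^2$. Define a core by

$$C=\mathbb T,\qquad \Gamma=\mathbb T[\ell],\qquad \lambda(1/\ell)=\ell v .$$

Theorem 2 realizes it with $s=0$ and $p=m(P)$, where $P=I^\perp/I$. We have $v\in I^\perp$. A retraction $r':I^\perp\to I$ would give $\ell v=r'(\ell v)=\ell r'(v)=0$, which is false. So the code is indecomposable. If $L=\mathbb Z_K^2$, then $P$ is nonzero and has two generators, so $m(P)=1$.

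*Step 3: single-system factors.* Let $D$ be a lattice code satisfying (i). Its oscillator summand splits by the normal form in Proposition 12. By Corollary 5, its rotor summand is equivalent to $\mathrm{Ann}(A)\times B$, where $A/B$ has square-free exponent. We claim that

$$A=\bigoplus_{i=1}^q\langle a_i\rangle,\qquad B=\bigoplus_{i=1}^q\bigl(B\cap\langle a_i\rangle\bigr)$$

for suitable $a_i$, some of which may be zero.

It suffices to treat each primary part, so let $A$ be an $\ell$-group with $\ell A\subseteq B$. The vector space $A/\ell A$ has dimension at most $q$. The images of the subgroups $A[\ell^j]$ form a flag in it. Choose a basis compatible with this flag and with the subspace $B/\ell A$. Lift each basis vector that first appears at step $j$ to $A[\ell^j]$.

These lifts generate $A$. The number of them at step $j$ is the number of summands $\mathbb Z_{\ell^j}$ of $A$. The product of their orders is thus at most $|A|$, so their sum is direct. The group $B$ is generated by $\ell A$ and a subset of the lifts, which proves the claim.

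Let $r_i$ be the order of $a_i$, and put $A_0=\bigoplus_i\mathbb T[r_i]\subseteq U$. Let $\alpha:A_0\to A$ send the standard generators to the $a_i$. Here $\nu=\gcd(r_1,\dots,r_q)$, and units modulo $\nu$ lift to units modulo $r_1$. After rescaling $a_1$ by such a unit, we have $\det(\alpha|_{U[\nu]})=1$.

By Eq. (1), $\alpha$ extends to $\mathrm{GL}_q(\mathbb Z)$. This change of basis makes $A$ and $B$ diagonal simultaneously, so the rotor code splits into single-rotor CSS codes. ∎

### 7. Proof of Theorem 8

Write $L_i=\mathbb Z_{h_i}^2$.

*Necessity.* Theorem 2 gives $I=I^\perp$, and Corollary 7 makes $I$ invariant under $\mathrm{Sp}(L)$. The matrix

$$R=\begin{pmatrix}1&-1\\1&0\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z)$$

satisfies $R-1=R^2$. Let $R_i$ act as $R$ on $L_i$ and as the identity on the other summands. Then $R_i^{-2}(R_i-1)$ is the projection onto $L_i$. Hence $I=\bigoplus_i(I\cap L_i)$, and each $I\cap L_i$ is Lagrangian in $L_i$.

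The integer span of $\mathrm{SL}_2(\mathbb Z)$ contains all integer $2\times2$ matrices. So $I\cap L_i=d_iL_i$ for some $d_i\mid h_i$. Its order is both $(h_i/d_i)^2$ and $h_i$, which forces $h_i=d_i^2$.

The group $I\cong\bigoplus_i\mathbb Z_{d_i}^2$ needs $2k$ generators. It is a quotient of the finite group $A\subseteq\mathbb T^q$, so $q\ge2k$.

For each prime $\ell$, the $\ell$-part of $I$ lies in $\ell L$. A direct summand of $L$ with this property must be zero. Since $I\ne0$, Corollary 5 shows that the code is not equivalent to a CSS code.

*Sufficiency.* Let $h_i=d_i^2$, and put $I=\bigoplus_id_iL_i$. This subgroup is Lagrangian. For every $j\ge1$ we have $jL_i[j^2]\subseteq d_iL_i$, with equality at $j=d_i$. Thus $I=\sum_jjL[j^2]$, which is invariant under all automorphisms of $L$.

Since $q\ge2k$, we can choose $\Gamma\subseteq\mathbb T^q$ and an isomorphism $\lambda:\Gamma\to I$. This core has $P=0$, so Theorem 2 realizes it as a lattice code on $q$ rotors. Each $g\in\mathrm{Sp}(L)$ gives an automorphism of the finite core, with $\alpha=\lambda^{-1}g\lambda$. It remains to check the determinant condition of Corollary 3.

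If $q>2k$, then $\nu=1$ and there is nothing to check. If $q=2k$, then $\nu=d_1$, and $\lambda(U[\nu])=L[\nu]$ by comparing orders. Write $L=\Lambda^\perp/\Lambda$ for a GKP lattice $\Lambda\subseteq\mathbb R^{2k}$. Then $L[\nu]=\nu^{-1}\Lambda/\Lambda$. By Proposition 12, $g$ lifts to a real symplectic map preserving $\Lambda$. That map has determinant one, so its action on $L[\nu]$ does too. ∎
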